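\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RB}{\mathrm{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Plasticity of unit balls of C$^*$-algebras]{Plasticity of the unit ball of $B(H)$ and of unital C$^*$-algebras with essential socle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metric space is plastic if every non-expansive bijection of the space onto itself is an isometry. We prove that the closed unit ball of $B(H)$ is plastic for every complex Hilbert space $H$.

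More generally, let $A$ be any C$^*$-algebra and let $B$ be a unital C$^*$-algebra with essential socle. We show that every injective non-expansive map from the unit ball of $A$ into the unit ball of $B$ whose range contains the unitaries is the restriction of a surjective real linear isometry. This applies to all atomic von Neumann algebras, to all unital C$^*$-algebras between $K(H)$ and $B(H)$, and to complex $C(K)$ whenever the isolated points of $K$ are dense.

The proof rests on a metric characterization of minimal partial isometries through pairs of extreme points at diametrical distance, and on a rigidity lemma for non-expansive maps from a cylinder into a Hilbert space.
\end{abstract}

\maketitle

\section{Introduction}

A map between metric spaces is \emph{non-expansive} if it does not increase distances. A metric space is \emph{plastic} if each of its non-expansive bijections is an isometry \cite{NPW}. Compact spaces are plastic by a theorem of H. Freudenthal and W. Hurewicz \cite{FH}, and hence so are the unit balls of finite-dimensional normed spaces. In 2016, B. Cascales, V. Kadets, J. Orihuela and E.J. Wingler proved that the closed unit ball of a strictly convex Banach space is plastic, and asked what happens in other Banach spaces \cite{CKOW}.

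A first group of answers concerns spaces whose spheres are built from small faces. It includes $\ell_1$ \cite{KZ1}, $\ell_1$-sums of strictly convex spaces \cite{KZ2}, and spaces whose sphere is a union of finite-dimensional polyhedral faces \cite{AKZ}. O. Zavarzina began the study of bijections between the balls of two different spaces \cite{Zav}. K.A. Kurik has recently shown that a non-expansive map between unit balls is a linear isometry as soon as it sends the sphere onto the sphere \cite{Kurik}.

Spaces with a supremum norm have been treated one at a time. N. Leo settled the real space $c$ \cite{Leo}, and R. Haller, Leo and Zavarzina the $\ell_\infty$-sum of two strictly convex spaces \cite{HLZ}. M. Fakhoury dealt with real $C(K)$ for metrizable $K$ having finitely many accumulation points. For zero-dimensional $K$ with dense isolated points, Fakhoury reached the same conclusion under the extra assumption that the bijection is a homeomorphism \cite{Fak}. The real spaces $\ell_\infty$ and $c_0$ were settled in 2026 by Haller and Leo \cite{HL} and by J. Tang \cite{Tang}, respectively.

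No theorem can cover all Banach spaces. M.J. Colbrook and S. Sadeghi \cite{CS} have just presented a non-expansive bijection from the ball of real $\ell_1$ onto the ball of real $c_0$, and from it a separable space whose ball is not plastic. The question must therefore be decided separately for each classical space. As far as we know, it has not been decided for any infinite-dimensional non-commutative C$^*$-algebra. The results above do not even cover complex $\ell_\infty$, which is an $\ell_\infty$-sum of infinitely many Euclidean planes.

In this article we solve the problem for $B(H)$, and for every unital C$^*$-algebra $B$ whose socle is an essential ideal. We prove that each non-expansive bijection from the ball of an arbitrary C$^*$-algebra onto the ball of $B$ extends to a real linear isometry (see Theorem~\ref{t:main} and Corollary~\ref{c:plastic}). No separability, and no continuity of the inverse, is assumed.

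Our argument has a parallel in an idea of A.M. Peralta and P. Saavedra \cite{PS}, which continues \cite{Per,LNW}. They recover the projections of a JBW$^*$-algebra, with their order and orthogonality, from the relation of being at diametrical distance and from the unit spheres around sets of positive elements. This produces a linear map, which they then compare with a given isometry face by face. The idea suits our problem because the inverse of a non-expansive bijection between balls always preserves diametrical distance. However, it does so in one direction only, so the double spheres used in \cite{PS} need not be preserved, and the restrictions to faces are not known to be isometries.

Section~\ref{s:spheres} deals with the first obstacle. We use the dimension of the sphere around a diametrical pair, which is monotone under injective non-expansive maps. Proposition~\ref{p:adjacent} shows that this dimension detects minimal partial isometries. Invariance of domain was used for plasticity in \cite{KZ1,AKZ}, and the study of pairs with rank-one difference goes back to L.-K. Hua \cite{Hua}.

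Section~\ref{s:cylinder} deals with the second obstacle. Lemma~\ref{l:cylinder} says that a non-expansive map from a solid cylinder into a Hilbert space is completely determined if it is the identity on one boundary circle. Its role resembles the one that Mankiewicz's theorem plays in \cite{PS}.

In Section~\ref{s:socle} we combine both tools to show that the inverse map is real linear on the ball of the socle. Section~\ref{s:main} contains the passage from the socle to the whole algebra, the main theorem and its consequences. Our arguments need complex scalars, a unit and enough minimal projections. They do not recover the real results quoted above, and they leave open the cases of $K(H)$, $L_\infty[0,1]$ and the factors of types II and III.

\section{Spheres around diametrical pairs and a metric characterization of minimal partial isometries}\label{s:spheres}

We write $\RB_X$ for the closed unit ball of a Banach space $X$, and $\T$ for the unit circle of $\C$. Given $w,w'\in\RB_X$, we set
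$$L(w,w'):=\{x\in\RB_X:\ \|x-w\|\le1,\ \|x-w'\|\le1\}.$$
If $w$ and $w'$ are at diametrical distance, that is, $\|w-w'\|=2$, both inequalities are equalities. In that case $L(w,w')$ is the unit sphere around $\{w,w'\}$ in the sense of \cite{PS}, taken inside $\RB_X$.

The set $L(w,w')$ is convex and contains $0$ and $\frac12(w+w')$. By $\dim L(w,w')$ we mean the dimension of its real linear span. A point $w$ is extreme in $\RB_X$ if, and only if, $L(w,-w)=\{0\}$. For bijections, part $(b)$ of the first lemma is known from \cite{CKOW,Zav}.

\begin{lemma}\label{l:basic}
Let $F:\RB_X\to\RB_Y$ be injective and non-expansive, and let $G:F(\RB_X)\to\RB_X$ be its inverse. Then the following statements hold:
\begin{enumerate}[$(a)$]
\item For $u,v\in F(\RB_X)$ we have $F\big(L(G(u),G(v))\big)\subseteq L(u,v)$. If $\dim L(u,v)=n<\infty$, then $\dim L(G(u),G(v))\le n$.
\item If $u$ is an extreme point of $\RB_Y$ and $\pm u\in F(\RB_X)$, then $F(0)=0$, $G(-u)=-G(u)$, and $G(u)$ is an extreme point of $\RB_X$.
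\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ The inclusion is immediate. If the estimate failed, $F$ would map an $(n+1)$-dimensional simplex continuously and injectively into $\mathbb R^n$. This contradicts Brouwer's invariance of domain.

$(b)$ By $(a)$, $F$ maps $L(G(u),G(-u))$ into $L(u,-u)=\{0\}$. The former set contains $0$, so $F(0)=0$, and by injectivity it equals $\{0\}$. It also contains $\frac12(G(u)+G(-u))$. Hence $G(-u)=-G(u)$ and $L(G(u),-G(u))=\{0\}$.
\end{proof}

All C$^*$-algebras in this paper are complex. Elements $a,b$ of a C$^*$-algebra $A$ are \emph{orthogonal} ($a\perp b$) if $ab^*=a^*b=0$, and then $\|a+b\|=\max\{\|a\|,\|b\|\}$. For a partial isometry $v\in A$ we put
$$A_2(v):=vv^*Av^*v,\qquad A_0(v):=(\one-vv^*)A(\one-v^*v)=\{a\in A:a\perp v\}.$$
For partial isometries $v,w$ we write $v\le w$ if $w-v\perp v$. The extreme points of $\RB_A$ are the partial isometries $w$ with $A_0(w)=\{0\}$, and they exist only when $A$ is unital (cf. \cite{Kad} and \cite[\S1.6]{Sakai}). A non-zero partial isometry $m$ is \emph{minimal} if $A_2(m)=\C m$. The \emph{socle} $\soc(A)$ is the linear span of the minimal partial isometries.

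We always let $A$ act on $\bigoplus_\alpha H_\alpha$ by the direct sum of one irreducible representation from each equivalence class, and we write $\eta\otimes\xi$ for the operator $\zeta\mapsto\langle\zeta,\xi\rangle\eta$. If $p$ is a minimal projection, the formula $pap=\omega(a)p$ defines a pure state. Its representation is the only irreducible one which does not kill $p$, and there $p$ has rank one. This gives the following standard facts.
\begin{itemize}
\item The minimal partial isometries of $A$ are its norm-one elements of rank one. Each has the form $m=\eta\otimes\xi$, with unit vectors $\xi,\eta$ in a single $H_\alpha$. In that case $A$ contains $K(H_\alpha)$, acting as zero on the other summands.
\item The socle consists of the finite-rank elements of $A$. Each of them is a finite sum $\sum_i t_im_i$, where $t_i\ge0$ and the $m_i$ are mutually orthogonal minimal partial isometries.
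\end{itemize}

For a minimal partial isometry $m=\eta\otimes\xi$ we define the norm-one functional
$$\varphi_m(a):=\langle a\xi,\eta\rangle=\operatorname{tr}(am^*)\qquad(a\in A).$$
The socle is \emph{essential} if $a\soc(A)=\{0\}$ implies $a=0$. In that case the functionals $\varphi_m$ separate the points of $A$, and $0$ is the only element orthogonal to all minimal projections.

\begin{lemma}\label{l:cstar}
Let $A$ be a unital C$^*$-algebra. Then the following statements hold:
\begin{enumerate}[$(a)$]
\item Let $v$ be a partial isometry and let $a_1,a_2\in A_0(v)$. If $\|v+a_1+x\|\le1$ and $\|v+a_2-x\|\le1$, then $x\in A_0(v)$.
\item Every partial isometry $v\in\soc(A)$ satisfies $v\le u$ for some unitary $u\in A$. For any such $u$ we have $A_0(u-v)=A_2(v)$.
\item If $m$ is a minimal partial isometry and $x\in\RB_A$, then
$$\|m-\varepsilon x\|\le1-\varepsilon\re\varphi_m(x)+O(\varepsilon^2)\qquad(\varepsilon\in\mathbb R,\ \varepsilon\to0).$$
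\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ For a unit vector $\xi$ in the initial space of $v$ we have $\|v\xi\pm x\xi\|\le1=\|v\xi\|$, so $x\xi=0$. Thus $xv^*=0$, and taking adjoints gives $x^*v=0$.

$(b)$ Let $P\in\soc(A)$ be the projection onto the sum of the initial and final spaces of $v$. Then $PAP$ is a finite direct sum of matrix algebras, so $v\le u'$ for a unitary $u'$ of $PAP$. Take $u=u'+\one-P$. The last assertion holds because $(u-v)^*(u-v)=\one-v^*v$ and $(u-v)(u-v)^*=\one-vv^*$.

$(c)$ Write $m-\varepsilon x$ as a $2\times2$ operator matrix with respect to $mm^*$ and $m^*m$. One entry has norm $\rho=|1-\varepsilon\varphi_m(x)|$, and the other three have norm at most $|\varepsilon|$. For small $\varepsilon$ we get
$$\|m-\varepsilon x\|\le\left\|\begin{pmatrix}\rho&|\varepsilon|\\|\varepsilon|&|\varepsilon|\end{pmatrix}\right\|\le\rho+\frac{\varepsilon^2}{\rho-|\varepsilon|},$$
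and $\rho=1-\varepsilon\re\varphi_m(x)+O(\varepsilon^2)$.
\end{proof}

We can now give the announced metric characterization. Unless $A=\C$, the pairs which it describes are at diametrical distance.

\begin{proposition}\label{p:adjacent}
Let $A$ be a C$^*$-algebra, and let $w,w'$ be extreme points of $\RB_A$ with $w+w'\ne0$. Then the following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $\dim L(w,w')\le2$.
\item There exist a partial isometry $w_0$, a minimal partial isometry $m$ and $\mu\in\T$ such that $A_0(w_0)=\C m$, $w=w_0+m$ and $w'=-w_0+\mu m$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(b)\Rightarrow(a)$ Lemma~\ref{l:cstar}$(a)$ gives $L(w,w')\subseteq\C m$.

$(a)\Rightarrow(b)$ Put $a=\frac12(w+w')\ne0$, $b=\frac12(w-w')$ and
$$D=\{x\in A:\|b+x\|\le1,\ \|b-x\|\le1\}.$$
For $x\in D$, the point $\frac12(a+x)$ lies in $L(w,w')$. Indeed, it belongs to $\RB_A$, and its differences with $w$ and $w'$ are $\frac12(x-b-w)$ and $\frac12(x+b-w')$. Since $0\in D$, the real span of $D$ has dimension at most $2$.

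Let $f$ be a continuous complex function on $[0,1]$ with $|f(s)|\le1-s$. Then $bf(|b|)\in D$, because $s|1\pm f(s)|\le s(2-s)\le1$. If the spectrum of $|b|$ had two points in $(0,1)$, these elements would span a space of real dimension at least $4$. So the spectrum of $|b|$ is finite. Consequently $w_0:=b\,\chi_{\{1\}}(|b|)$ is a partial isometry in $A$, with $b-w_0\in A_0(w_0)$ and $t:=\|b-w_0\|<1$.

By orthogonality, $D$ contains the ball of radius $1-t$ of $A_0(w_0)$. Hence the complex dimension of $A_0(w_0)$ is at most $1$. On the other hand, $b+a=w$ and $b-a=-w'$ lie in $\RB_A$, so $a\in A_0(w_0)$ by Lemma~\ref{l:cstar}$(a)$. Therefore $A_0(w_0)=\C a$.

The elements $m:=w-w_0$ and $w'+w_0$ belong to this line, and they have norm one because $w$ and $w'$ are extreme. Finally, $m$ is a partial isometry because $w$ is one, and it is minimal because $A_2(m)\subseteq A_0(w_0)$.
\end{proof}

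\section{Non-expansive maps on a cylinder}\label{s:cylinder}

A step of length $\delta$ tangent to a circle increases the square of the radius by just $\delta^2$. Thus a walk made of tangent steps can be arbitrarily long and still remain in a given disc. This effect is familiar from J. Spencer's balancing games \cite{Spencer}. For the maximum metric on a product, it lets us move the second coordinate at no cost.

\begin{lemma}\label{l:cylinder}
Let $\eta$ be a unit vector in a complex Hilbert space $\mathcal H$, and let $r>0$. Suppose that $\Phi:\{z\in\C:|z|\le r\}\times[0,2]\to\mathcal H$ satisfies
$$\|\Phi(z,s)-\Phi(z',s')\|\le\max\{|z-z'|,|s-s'|\},$$
and that $\Phi(z,0)=z\eta$ whenever $|z|=r$. Then $\Phi(z,s)=z\eta$ for all $z$ and $s$.
\end{lemma}

\begin{proof}
By continuity we may assume that $0<|z|<r$. Choose $n$ so large that
$$\delta:=\Big(\frac{r^2-|z|^2}{n}\Big)^{1/2}\ge\frac2n.$$
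Put $r_k=(r^2-k\delta^2)^{1/2}$ and $s_k=ks/n$ for $0\le k\le n$. We prove by induction that $\Phi(\zeta,s_k)=\zeta\eta$ whenever $|\zeta|=r_k$. The case $k=0$ is the hypothesis, and the case $k=n$ gives the conclusion.

Let $k\ge1$ and $|\zeta|=r_k$. The points $\zeta_\pm=\zeta\pm i\delta\zeta/|\zeta|$ have modulus $r_{k-1}$, so
$$\|\Phi(\zeta,s_k)-\zeta_\pm\eta\|=\|\Phi(\zeta,s_k)-\Phi(\zeta_\pm,s_{k-1})\|\le\max\{\delta,s/n\}=\delta.$$
Since $\|\zeta_+\eta-\zeta_-\eta\|=2\delta$, the parallelogram law forces $\Phi(\zeta,s_k)$ to be the midpoint $\zeta\eta$.
\end{proof}

The disc cannot be replaced with a segment. The map on $[-1,1]\times[0,2]$ which truncates $t$ to the interval $[\frac s2-1,1-\frac s2]$ is non-expansive, equals $t$ for $s=0$, and vanishes for $s=2$. This is why we need complex scalars.

\begin{corollary}\label{c:cylinder}
Let $A$ and $B$ be C$^*$-algebras and let $F:\RB_A\to\RB_B$ be non-expansive. Let $m\in A$ and $e\in B$ be minimal partial isometries, and let $h$ be the identity or the conjugation of $\C$. Suppose that some $w_0\in\RB_A$ with $w_0\perp m$ satisfies
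$$F(w_0+h(\lambda)m)-\lambda e\perp e\qquad(\lambda\in\T).$$
Then $F(x_0+h(z)m)-ze\perp e$ for all $|z|\le1$ and all $x_0\in\RB_A$ with $x_0\perp m$.
\end{corollary}

\begin{proof}
Write $e=\eta\otimes\xi$. The relation $y-ze\perp e$ means that $y\xi=z\eta$ and $y^*\eta=\bar z\xi$. The path $x(s)=w_0+\frac s2(x_0-w_0)$, $s\in[0,2]$, is non-expansive, lies in $\RB_A$ and is orthogonal to $m$. Hence Lemma~\ref{l:cylinder}, with $r=1$, applies to the two maps
$$(z,s)\mapsto F(x(s)+h(z)m)\,\xi\quad\text{and}\quad(z,s)\mapsto F(x(s)+h(\bar z)m)^*\,\eta.$$
It remains to take $s=2$.
\end{proof}

\section{One-sided preservers of diametrical distance and the socle}\label{s:socle}

Throughout this section, $A$ is a C$^*$-algebra, $B$ is a unital C$^*$-algebra, and $F:\RB_A\to\RB_B$ is an injective non-expansive map whose range contains every unitary of $B$. We write $G$ for its inverse, which does not decrease distances. By Lemma~\ref{l:basic}, $F(0)=0$, and for each unitary $u$ the point $G(u)$ is extreme and $G(-u)=-G(u)$. In particular, $A$ is unital.

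\begin{proposition}\label{p:minimal}
For each minimal partial isometry $e\in B$ there exist a minimal partial isometry $m\in A$ and a map $h_e$, equal to the identity or to the conjugation of $\C$, with the following properties:
\begin{enumerate}[$(a)$]
\item $F(h_e(z)m)=ze$ for all $|z|\le1$. In particular, $G(\pm e)=\pm m$.
\item $F(h_e(z)m+x_0)-ze\perp e$ for all $|z|\le1$ and all $x_0\in\RB_A$ with $x_0\perp m$.
\item If $u$ is a unitary and $e\le u$, then $m\le G(u)$ and $G(u-2e)=G(u)-2m$.
\end{enumerate}
Furthermore, $G(e)\perp G(e')$ whenever $e$ and $e'$ are orthogonal minimal partial isometries.
\end{proposition}

\begin{proof}
Fix any unitary $u\ge e$. Put $u_0=u-e$ and $w_\lambda=G(u_0+\lambda e)$ for $\lambda\in\T$. By Lemma~\ref{l:cstar}, the set $L(u_0+\lambda e,-u_0-\mu e)$ is contained in $B_0(u_0)=\C e$. So Lemma~\ref{l:basic} gives $\dim L(w_\lambda,-w_\mu)\le2$. For $\lambda\ne\mu$ we have $w_\lambda\ne w_\mu$, and Proposition~\ref{p:adjacent} shows that $w_\lambda-w_\mu$ has rank one. Taking $\lambda=1$, it also shows that
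$$w_\mu=w_1+(\gamma(\mu)-1)m_\mu\qquad(\mu\in\T\setminus\{1\}),$$
where $\gamma(\mu)\in\T\setminus\{1\}$ and $m_\mu\le w_1$ is a minimal partial isometry.

We claim that $m_\mu$ does not depend on $\mu$. We have $m_\mu=w_1\xi_\mu\otimes\xi_\mu$ for a unit vector $\xi_\mu$ in the initial space of $w_1$. If $\xi_\mu$ and $\xi_\nu$ were linearly independent, so would be $w_1\xi_\mu$ and $w_1\xi_\nu$. Then
$$w_\mu-w_\nu=(\gamma(\mu)-1)m_\mu-(\gamma(\nu)-1)m_\nu$$
would have rank two, which is impossible. This proves the claim.

Let $m$ be the common value, and set $w_0=w_1-m$ and $\gamma(1)=1$. Then $w_0\perp m$ and $w_\lambda=w_0+\gamma(\lambda)m$ for all $\lambda\in\T$. Moreover,
$$|\gamma(\lambda)-\gamma(\mu)|=\|w_\lambda-w_\mu\|\ge|\lambda-\mu|.$$
A self-map of a compact metric space which does not decrease distances is an isometry \cite{FH}. Since $\gamma(1)=1$, the map $\gamma$ is the restriction of a map $h_e$ as in the statement. Now $(b)$ follows from Corollary~\ref{c:cylinder}.

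Let $z=|z|\lambda$ with $|z|\le1$ and $\lambda\in\T$. The point $h_e(z)m$ is at distance at most $1$ from both
$$w_0+h_e(\lambda)m=G(u_0+\lambda e)\quad\text{and}\quad-w_0+h_e(\lambda)m=G(-u_0+\lambda e).$$
Therefore $F(h_e(z)m)\in L(u_0+\lambda e,-u_0+\lambda e)\subseteq\C e$. Together with $(b)$, this proves $(a)$. As $F$ is injective, $(a)$ shows that $m$ and $h_e$ do not depend on the choice of $u$. Statement $(c)$ follows, because $G(u)=w_0+m$ and $G(u-2e)=w_0-m$.

Finally, let $e'\perp e$ and $m'=G(e')$, and choose a unitary $u\ge e+e'$. Both $u$ and $u-2e$ dominate $e'$. By $(c)$, the elements $G(u)-m'$ and $G(u)-2m-m'$ are orthogonal to $m'$. Subtracting them gives $m\perp m'$.
\end{proof}

We next pass from minimal partial isometries to the whole socle. The differentiation of the norm at a smooth point in the proof below is borrowed from \cite{CKOW}.

\begin{proposition}\label{p:socle}
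There exists a real linear isometry $T:\soc(B)\to\soc(A)$ with the following properties:
\begin{enumerate}[$(a)$]
\item $F(T(y))=y$ for all $y\in\soc(B)$ with $\|y\|\le1$.
\item $\varphi_{T(e)}(T(y))=h_e(\varphi_e(y))$ for all $y\in\soc(B)$ and every minimal partial isometry $e\in B$.
\item For every projection $P\in\soc(B)$, the element $T(P)$ is a partial isometry, $T(P)\le G(\one)$, and $A_0\big(G(\one)-T(P)\big)\subseteq T(PBP)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_n$ be mutually orthogonal minimal partial isometries in $B$, with sum $v$, and let $u\ge v$ be a unitary. By Proposition~\ref{p:minimal}, the elements $m_i=G(e_i)$ are mutually orthogonal and dominated by $G(u)$. Hence $m_v:=\sum_im_i\le G(u)$. Put $w_v=G(u)-m_v$. Changing the signs of $e_1,\dots,e_n$ one after another, Proposition~\ref{p:minimal}$(c)$ gives $G(u-2v)=G(u)-2m_v$. Thus
$$G(u)=w_v+m_v\quad\text{and}\quad G(2v-u)=-w_v+m_v.$$
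It follows that the set
$$\Omega:=\{x\in A_0(w_v):\ \|x\|\le1,\ \|x-m_v\|\le1\}$$
is contained in $L(G(u),G(2v-u))$. By Lemmas~\ref{l:basic} and~\ref{l:cstar},
\begin{equation}\label{eq:corner}
F(\Omega)\subseteq L(u,2v-u)\subseteq B_0(u-v)=B_2(v).
\end{equation}

Take $t_1,\dots,t_n\in[0,1]$, and put $x=\sum_it_im_i\in\Omega$ and $y=\sum_it_ie_i$. By Proposition~\ref{p:minimal}$(b)$, the element $F(x)-y$ is orthogonal to each $e_i$, and hence to $v$. By \eqref{eq:corner} it lies in $B_2(v)$, so it is zero. Therefore the ball of $\soc(B)$ lies in the range of $F$, and
\begin{equation}\label{eq:spectral}
G\Big(\sum_it_ie_i\Big)=\sum_it_iG(e_i).
\end{equation}
In particular, on this ball we have $\|G(y)\|=\|y\|$ and $G(\varepsilon y)=\varepsilon G(y)$ for $\varepsilon\in[-1,1]$. Let $T:\soc(B)\to\soc(A)$ be the real homogeneous extension of $G$. It preserves norms and satisfies $(a)$.

Let $e$ be a minimal partial isometry and let $y\in\soc(B)$ with $\|y\|\le1$. For small real $\varepsilon$, Lemma~\ref{l:cstar}$(c)$ gives
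\begin{align*}
1-\varepsilon\re\varphi_e(y)&\le\|e-\varepsilon y\|\le\|G(e)-G(\varepsilon y)\|\\
&=\|T(e)-\varepsilon T(y)\|\le1-\varepsilon\re\varphi_{T(e)}(T(y))+O(\varepsilon^2).
\end{align*}
Letting $\varepsilon\to0$ from both sides, and using homogeneity, we obtain
\begin{equation}\label{eq:functional}
\re\varphi_{T(e)}(T(y))=\re\varphi_e(y)\qquad(y\in\soc(B)).
\end{equation}
We have $T(\lambda e)=h_e(\lambda)T(e)$ and $\varphi_{\lambda e}=\bar\lambda\varphi_e$ for $\lambda\in\T$. So replacing $e$ with $\lambda e$ in \eqref{eq:functional} proves $(b)$.

Both socles carry the real inner product $(y\,|\,y'):=\re\operatorname{tr}(yy'^*)$. If $y'=\sum_it_ie_i$ as above, then \eqref{eq:spectral} and \eqref{eq:functional} yield
$$(T(y)\,|\,T(y'))=\sum_it_i\re\varphi_{T(e_i)}(T(y))=\sum_it_i\re\varphi_{e_i}(y)=(y\,|\,y').$$
A map which preserves real inner products is real linear. Hence $T$ is a real linear isometry.

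For $(c)$, apply the first paragraph with $v=P$ and $u=\one$. Then $m_v=T(P)$, and \eqref{eq:corner}, $(a)$ and the injectivity of $F$ show that $\Omega\subseteq T(PBP)$. The set $\Omega$ contains the ball of $A_0(w_v)$ with centre $\frac12m_v$ and radius $\frac12$. Therefore $A_0(w_v)\subseteq T(PBP)$.
\end{proof}

\section{Non-expansive bijections between unit balls of C$^*$-algebras}\label{s:main}

We keep the notation of the previous section, and from now on we also assume that the socle of $B$ is essential. The next lemma shows that the range of $T$ is large enough.

\begin{lemma}\label{l:compact}
Let $e\in B$ be a minimal partial isometry, and let $H_\beta$ be the irreducible summand for $A$ which supports $m=T(e)$. Then
$$\varphi_m(k)=h_e\big(\varphi_e(F(k))\big)\qquad(k\in K(H_\beta),\ \|k\|\le1).$$
\end{lemma}

\begin{proof}
Put $w=G(\one)$. For each projection $P\in\soc(B)$, let $w_P=w-T(P)\le w$ and $q_P=w_P^*w_P$, so that $w_Pw_P^*=wq_Pw^*$. The projections in $\soc(B)$ form a directed set. By \eqref{eq:spectral} and the preservation of orthogonality, $P\le P'$ implies $T(P)\le T(P')$. Thus the net $(q_P)$ decreases strongly to a projection $q\le w^*w$, which leaves $H_\beta$ invariant.

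We claim that $q$ vanishes on $H_\beta$. Otherwise, take a unit vector $\zeta\in H_\beta$ with $q\zeta=\zeta$, and let $x=w\zeta\otimes\zeta\in K(H_\beta)\subseteq A$. This is a norm-one element with $x^*x\le w_p^*w_p$ and $xx^*\le w_pw_p^*$ for every minimal projection $p\in B$. Hence $x\perp T(p)$. Proposition~\ref{p:minimal}$(b)$, with $z=0$, gives $F(x)\perp p$ for all such $p$. Since the socle is essential, $F(x)=0=F(0)$, which contradicts injectivity.

So $q_P$ and $wq_Pw^*$ tend strongly to zero on $H_\beta$. As $k$ is compact, the elements
$$k_P:=(\one-wq_Pw^*)\,k\,(\one-q_P)\in A_0(w_P)\cap\RB_A$$
converge to $k$ in norm. By Proposition~\ref{p:socle}$(c)$ and $(a)$, we have $F(k_P)\in\soc(B)$ and $k_P=T(F(k_P))$. The desired identity holds for $k_P$ by Proposition~\ref{p:socle}$(b)$, and it passes to the limit because $F$ is continuous.
\end{proof}

A second application of the cylinder lemma takes us from compact operators to arbitrary elements.

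\begin{theorem}\label{t:main}
Let $A$ be a C$^*$-algebra, and let $B$ be a unital C$^*$-algebra with essential socle. Let $F:\RB_A\to\RB_B$ be an injective non-expansive map whose range contains the unitaries of $B$. Then $F$ is the restriction of a surjective real linear isometry from $A$ onto $B$. In particular, this holds for every non-expansive bijection from $\RB_A$ onto $\RB_B$.
\end{theorem}

\begin{proof}
Fix a minimal partial isometry $e\in B$, and write $m=T(e)=\eta\otimes\xi$ with $\xi,\eta\in H_\beta$. We shall prove that
\begin{equation}\label{eq:coordinates}
h_e\big(\varphi_e(F(x))\big)=\varphi_m(x)\qquad(x\in\RB_A).
\end{equation}
By continuity we may assume that $r:=1-\|x\|>0$.

Let $Q\in K(H_\beta)$ be the projection onto the span of $\xi$, $\eta$, $x\xi$ and $x^*\eta$, and put $k=QxQ\in K(H_\beta)$. Then $\|k\|\le\|x\|$, $k\xi=x\xi$ and $k^*\eta=x^*\eta$. Consequently $x-k\perp m$ and $\varphi_m(k)=\varphi_m(x)$. For $|z|\le r$ and $s\in[0,2]$, the point
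$$x(z,s):=k+\tfrac s2(x-k)+zm$$
lies in $\RB_A$. By orthogonality,
$$\|x(z,s)-x(z',s')\|\le\max\{|z-z'|,|s-s'|\}.$$
Define $\Phi(z,s):=h_e\big(\varphi_e(F(x(z,s)))\big)-\varphi_m(x)\in\C$. This map is non-expansive for the maximum metric. Since $x(z,0)=k+zm\in K(H_\beta)$, Lemma~\ref{l:compact} gives $\Phi(z,0)=z$. By Lemma~\ref{l:cylinder} we have $\Phi(0,2)=0$, which is \eqref{eq:coordinates}.

According to \eqref{eq:coordinates}, each $\varphi_e\circ F$ is the restriction of a real linear map. The functionals $\varphi_e$ separate the points of $B$, so $F$ is affine. As $F(0)=0$, it extends to a real linear map $S:A\to B$, which is injective and has norm at most one.

The convex set $S(\RB_A)$ contains all unitaries. By the Russo--Dye theorem, in the form proved in \cite{Gardner}, their convex hull contains the open unit ball of $B$. Hence $S$ is surjective and $\|S^{-1}\|\le1$.
\end{proof}

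Neither hypothesis on $F$ can be dropped, as the projection from $\C\oplus^\infty\C$ onto $\C$ and the map $x\mapsto x/2$ show.

\begin{corollary}\label{c:plastic}
The closed unit ball of every unital C$^*$-algebra with essential socle is plastic. This applies, in particular, to the following algebras:
\begin{enumerate}[$(a)$]
\item All atomic von Neumann algebras, including $B(H)$ and complex $\ell_\infty(\Gamma)$, for every Hilbert space $H$ and every set $\Gamma$.
\item All unital C$^*$-subalgebras of $B(H)$ containing $K(H)$, such as the Toeplitz algebra.
\item The complex algebras $C(K)$, where $K$ is a compact Hausdorff space whose isolated points are dense.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $A=B$ in Theorem~\ref{t:main}. An atomic von Neumann algebra is a product of algebras $B(H_i)$, and the rank-one projections in the factors are minimal and have zero annihilator. The same is true of the rank-one projections in case $(b)$, and of the characteristic functions of isolated points in case $(c)$.
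\end{proof}

We conclude by noting that this one-sided metric information identifies the Jordan structure.

\begin{corollary}\label{c:jordan}
Let $B$ be a unital C$^*$-algebra with essential socle. A C$^*$-algebra $A$ is Jordan $^*$-isomorphic to $B$ if, and only if, there exists a non-expansive bijection from $\RB_A$ onto $\RB_B$.
\end{corollary}

\begin{proof}
Jordan $^*$-isomorphisms are isometries. Conversely, Theorem~\ref{t:main} provides a surjective real linear isometry $S:A\to B$. By a theorem of T. Dang \cite{Dang}, $A$ is the direct sum of two ideals, on which $S$ is complex linear and conjugate linear, respectively. Composing $S$ with the involution on the second ideal gives a surjective complex linear isometry. By Kadison's theorem \cite{Kad}, this is a Jordan $^*$-isomorphism multiplied by a unitary.
\end{proof}

\end{document}
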